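\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\TT{\mathbb{T}}
\def\OO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\bs{\boldsymbol}
\def\wi{\widetilde}
\def\ov{\overline}
\def\al{\alpha}
\def\be{\beta}
\def\Om{\Omega}
\def\om{\omega}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\phi}{\varphi}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Avkhadiev--Wirths conjectures]{The Avkhadiev--Wirths conjectures\\ on Schwarz--Pick inequalities of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

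\begin{abstract}
Let $C_n(\Om,\Pi)$ be the best constant in the Schwarz--Pick inequality for the $n$-th derivative of holomorphic functions $\Om\to\Pi$, where $n\ge2$ and $\Om,\Pi\subsetneq\CC$ are simply connected. We prove that $C_n(\Om,\Pi)\ge2^{n-1}$ and that equality forces both domains to be convex. The latter statement is obtained in a quantitative form, uniform in $n$. For domains accessible by angles we find the sharp upper bound and all cases of equality. This confirms three conjectures of Avkhadiev and Wirths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Punishing factors}
A holomorphic function between hyperbolic plane domains does not increase the Poincar\'e metric. This bounds its first derivative with the constant $1$, whatever the domains are. The corresponding bound for the $n$-th derivative requires a constant $C_n(\Om,\Pi)$ which depends on the shapes of the source $\Om$ and the target $\Pi$. F.~G.~Avkhadiev and K.-J.~Wirths named it the \emph{punishing factor}, and it is the main subject of their monograph \cite{book}.

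The case of the unit disc goes back to O.~Sz\'asz \cite{sz} and St.~Ruscheweyh \cite{ru}; there the constant is $2^{n-1}$. For arbitrary simply connected domains, Avkhadiev and Wirths \cite{aw1} proved that $C_n(\Om,\Pi)\le4^{n-1}$. They also obtained the lower bound $2^{n-1}$, but only under additional assumptions on the domains. Convex sources were studied for small $n$ by K.~S.~Chua \cite{ch} and J.-L.~Li \cite{li}, and for all $n$ in \cite{aw3,aw4}. If $\Om$ is convex, then $C_n(\Om,\Pi)\le(n+1)2^{n-2}$, and if both domains are convex, then $C_n(\Om,\Pi)=2^{n-1}$. Angular domains are treated in \cite{aw2}.

These results leave open whether convex pairs are the best ones, whether they are the only best ones, and what the sharp bounds between $2^{n-1}$ and $4^{n-1}$ are.

\subsection{Notation and definitions}
Throughout, $n\ge2$ is an integer, $\DD$ is the unit disc and $\TT:=\partial\DD$. The letter $\Om$ stands for a simply connected domain in $\CC$ different from $\CC$, and $\Pi$ for a plane domain omitting at least two points of $\CC$. The space $\OO(\DD)$ carries the topology of locally uniform convergence. We write $c_k(h)$ for the $k$-th Taylor coefficient of $h$ at $0$, and $\cB$ for the set of holomorphic $\om:\DD\to\DD$ with $\om(0)=0$. By a \emph{convex function} we mean a conformal map $\phi$ of $\DD$ onto a convex domain with $\phi(0)=0$ and $\phi'(0)=1$.

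The \emph{conformal radius} $R_\Pi$ is given by $R_\Pi(\wi\Psi(z)):=(1-|z|^2)|\wi\Psi'(z)|$, where $\wi\Psi:\DD\to\Pi$ is a holomorphic covering. Put
$$C_n(\Om,\Pi):=\sup\left\{\frac{|f^{(n)}(p)|}{n!}\,\frac{R_\Om(p)^n}{R_\Pi(f(p))}:\ f:\Om\to\Pi\text{ holomorphic},\ p\in\Om\right\}.$$
The normalized coverings form the family
$$\cL(\Pi):=\left\{\frac{\wi\Psi-\wi\Psi(0)}{\wi\Psi'(0)}:\ \wi\Psi:\DD\to\Pi\text{ is a holomorphic covering}\right\},$$
and, following Ch.~Pommerenke \cite{po1}, the \emph{order} of $\Pi$ is
$$\ord\Pi:=\sup\{|c_2(\Psi)|:\Psi\in\cL(\Pi)\}.$$

Let $1\le\al\le2$. We call $\Om$ \emph{$\al$-accessible} if there is a conformal map $\chi$ of some convex domain onto $\Om$ such that a continuous branch of $\arg\chi'$ has values in a closed interval of length $(\al-1)\pi$. These are the images of $\DD$ under close-to-convex functions of order $\al-1$. For their description in terms of angles of opening $(2-\al)\pi$ lying in the complement, see \cite{po2}. The $1$-accessible domains are the convex ones, and the $2$-accessible domains are the close-to-convex (linearly accessible) ones. The basic example, with $\chi(z)=z^\al$ on the right half-plane, is
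$$H_\al:=\{z\in\CC\setminus\{0\}:|\arg z|<\al\pi/2\}.$$
Finally, let
$$A_n(\al,\be):=\frac{2^{n-1}}{n!}\prod_{j=1}^{n-1}(\be+j\al)=\frac{(2\al)^n}{2\be}\binom{\be/\al+n-1}{n}.$$

\subsection{Main results}
We are concerned with the following conjectures of Avkhadiev and Wirths (see \cite{aw1,aw3,book}), restated in our notation for simply connected $\Om$ and $\Pi$.
\begin{enumerate}[(A)]
\item $C_n(\Om,\Pi)\ge2^{n-1}$.
\item $C_n(\Om,\Pi)=2^{n-1}$ only if $\Om$ and $\Pi$ are convex.
\item (The angle conjecture.) If $\Om$ is $\al$-accessible and $\Pi$ is $\be$-accessible, then $C_n(\Om,\Pi)\le A_n(\al,\be)$.
\end{enumerate}
All three were known for $n=2$, and (C) was known for $\al,\be\in\{1,2\}$, see \cite{book}.

Theorem \ref{low} states that
$$C_n(\Om,\Pi)\ge2^{n-1}\left(1+\frac{(\kappa-1)^2}{4\kappa}\right),\qquad\kappa:=\max\{\ord\Om,\ord\Pi\},$$
even if $\Pi$ is multiply connected. Hence \textbf{the least punishing factor is $\bs{2^{n-1}}$, and only convex pairs attain it} (Corollary \ref{conv}). This settles (A) and (B). The proof develops the argument by which Pommerenke \cite{po1} showed that the order is at least $1$. We fill in circles of normalized coverings with analytic discs and apply the Schwarz--Pick lemma on these discs.

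In Theorem \ref{angle} we show that \textbf{the angle conjecture holds for all $\bs{\al,\be\in[1,2]}$ and all $\bs n$}. Moreover, \textbf{the bound is attained exactly when $\bs\Om$ has order $\bs\al$ and $\bs\Pi$ has order $\bs\be$}. The tool is an integral representation due to D.~A.~Brannan, J.~G.~Clunie and W.~E.~Kirwan \cite{bck}. Our observation is that it can be applied anew after every differentiation on $\Om$, with no loss in the constant. For $\al=\be=1$ this gives a short new proof of the upper bound in \cite{aw3}. As a further application, we obtain \textbf{the exact punishing factors for polygons with one reflex angle} (Corollary \ref{poly}).

The labels (P1)--(P3) refer to the open problems in Section \ref{problems}.

\section{General properties}

Both lemmas of this section are known. We include their short proofs. The first one turns the punishing factor into a coefficient problem.

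\begin{lem}\label{coef}
We have
$$C_n(\Om,\Pi)=\sup\{|c_n(\Psi\circ\om\circ\Phi^{-1})|:\ \Phi\in\cL(\Om),\ \Psi\in\cL(\Pi),\ \om\in\cB\}.$$
\end{lem}

\begin{proof}
Given $f:\Om\to\Pi$ and $p\in\Om$, take a conformal map $\wi\Phi:\DD\to\Om$ with $\wi\Phi(0)=p$ and a covering $\wi\Psi:\DD\to\Pi$ with $\wi\Psi(0)=f(p)$. Lifting gives $\om\in\cB$ with $f\circ\wi\Phi=\wi\Psi\circ\om$. Conversely, each triple $(\wi\Phi,\wi\Psi,\om)$ comes from some pair $(f,p)$. If $\Phi,\Psi$ are the normalizations of $\wi\Phi,\wi\Psi$, then for small $\xi$
$$f(p+\wi\Phi'(0)\xi)=f(p)+\wi\Psi'(0)\,(\Psi\circ\om\circ\Phi^{-1})(\xi).$$
Compare the coefficients of $\xi^n$ and use $|\wi\Phi'(0)|=R_\Om(p)$, $|\wi\Psi'(0)|=R_\Pi(f(p))$.
\end{proof}

\begin{rem}\label{pol}
Let $g,\Phi$ be germs vanishing at $0$, with $\Phi'(0)=1$. Then $c_n(g\circ\Phi^{-1})$ is a fixed polynomial in $c_1(g),\ldots,c_n(g)$ and $c_2(\Phi),\ldots,c_n(\Phi)$. In particular, the supremum in Lemma \ref{coef} does not change if $\cL(\Om)$ and $\cL(\Pi)$ are replaced by their closures.
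\end{rem}

\begin{lem}[\cite{po1}]\label{order}
We have $\ord\Pi\ge1$, with equality if and only if $\Pi$ is convex.
\end{lem}

\begin{proof}
Let $\Psi\in\cL(\Pi)$ and $z\in\DD$. Composing $\Psi$ with an automorphism of $\DD$ which sends $0$ to $z$ and normalizing, we get
\begin{equation}\label{koebe}
\left|\frac{1-|z|^2}{2}\,\frac{\Psi''(z)}{\Psi'(z)}-\ov z\right|\le\ord\Pi.
\end{equation}
Thus the holomorphic function $\frac12(1-r^2)z\Psi''(z)/\Psi'(z)-r^2$ has modulus at most $r\ord\Pi$ on the circle $|z|=r<1$. Its value at $0$ shows that $\ord\Pi\ge r$, so $\ord\Pi\ge1$.

If $\ord\Pi=1$, the same bound gives $\re(z\Psi''(z)/\Psi'(z))\ge-2r/(1+r)>-1$ for $|z|=r$, and therefore $\Psi$ is a convex function. The converse is the classical estimate $|c_2(\phi)|\le1$ for convex functions. See \cite[Chapter 2]{du} for both facts.
\end{proof}

\section{The lower bound and convexity}

For real $s$ consider the germ at $0$
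$$\eta_s(z):=\frac{z}{1+sz}.$$
Then $\eta_s\circ\eta_t=\eta_{s+t}$ and
\begin{equation}\label{mob}
\frac{z+s}{1+sz}=s+(1-s^2)\eta_s(z).
\end{equation}
The next lemma provides the analytic discs on which we shall work. Only their boundaries are claimed to lie in $\cL(\Pi)$. Error terms for germs are understood coefficientwise.

\begin{lem}\label{disc}
Let $\Psi\in\cL(\Pi)$ and $-1<s<1$. For $u\in\CC$ with $|us|<1$ define the germ
$$\Psi_{s,u}(\xi):=\xi+\sum_{k=2}^\infty\frac{\Psi^{(k)}(us)}{k!\,\Psi'(us)}\,\big(u(1-s^2)\big)^{k-1}\xi^k.$$
Then
\begin{enumerate}[$(a)$]
\item each coefficient of $\Psi_{s,u}$ is holomorphic in $u$ on a neighborhood of $\ov\DD$,
\item $\Psi_{s,u}(\xi)=\xi+c_2(\Psi)(1-s^2)u\,\xi^2+O(|u|^2)$ as $u\to0$,
\item for $u\in\TT$ the germ $\Psi_{s,u}\circ\eta_s$ extends to an element of $\cL(\Pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Psi'$ has no zeros, $(a)$ and $(b)$ can be read off from the definition. For $u\in\TT$ the map $m(z):=u(z+s)/(1+sz)$ is an automorphism of $\DD$ with $m(0)=us$ and $m'(0)=u(1-s^2)$. By \eqref{mob} and the Taylor expansion of $\Psi$ at $us$,
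$$\Psi_{s,u}\circ\eta_s=\frac{\Psi\circ m-\Psi(m(0))}{(\Psi\circ m)'(0)},$$
which proves $(c)$.
\end{proof}

\begin{prop}\label{master}
Assume that $C:=C_n(\Om,\Pi)<\infty$. Then $C>0$, both orders are finite, and for $r,s\in(0,1]$ and $\sigma:=r+s$ we have
\begin{equation}\label{main}
(n-1)\sigma^{n-2}\big((1-s^2)\ord\Om+(1-r^2)\ord\Pi\big)\le C-\frac{\sigma^{2n-2}}{C}.
\end{equation}
\end{prop}

\begin{proof}
Let first $r,s\in(0,1)$. Fix $\Phi\in\cL(\Om)$ and $\Psi\in\cL(\Pi)$, write $a:=c_2(\Phi)$, $b:=c_2(\Psi)$, and put
$$h_{u,v}:=(\Psi_{-r,v}\circ\eta_{-r})\circ(\Phi_{s,u}\circ\eta_s)^{-1}=\Psi_{-r,v}\circ\eta_{-\sigma}\circ\Phi_{s,u}^{-1}.$$
By Lemma \ref{disc}$(a)$ and Remark \ref{pol}, the function $J(u,v):=c_n(h_{u,v})$ is holomorphic near $\ov\DD\times\ov\DD$. Lemma \ref{disc}$(c)$ and Lemma \ref{coef}, used with $\om(z)=z$, give $|J|\le C$ on $\TT^2$.

We compute the $1$-jet of $J$ at the origin. By Lemma \ref{disc}$(b)$,
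$$\Phi_{s,u}^{-1}(\xi)=\xi-a(1-s^2)u\,\xi^2+O(|u|^2).$$
Since $\xi^2\eta_{-\sigma}'(\xi)=\eta_{-\sigma}(\xi)^2$, it follows that
$$h_{u,v}(\xi)=\frac{\xi}{1-\sigma\xi}+\big(b(1-r^2)v-a(1-s^2)u\big)\frac{\xi^2}{(1-\sigma\xi)^2}+O(|u|^2+|v|^2).$$
Therefore
$$J(u,v)=\sigma^{n-1}+(n-1)\sigma^{n-2}\big(b(1-r^2)v-a(1-s^2)u\big)+O(|u|^2+|v|^2).$$

Choose $u_0,v_0\in\TT$ with $-au_0=|a|$ and $bv_0=|b|$, and let $j(\lambda):=J(\lambda u_0,\lambda v_0)$. The maximum principle yields $|j|\le C$ on $\ov\DD$. In particular, $C\ge j(0)=\sigma^{n-1}>0$. The Schwarz--Pick lemma for $j/C$ gives $|j'(0)|\le C-|j(0)|^2/C$, that is,
$$(n-1)\sigma^{n-2}\big((1-s^2)|a|+(1-r^2)|b|\big)\le C-\frac{\sigma^{2n-2}}{C}.$$
Taking the supremum over $\Phi$ and $\Psi$, we see that the orders are finite and that \eqref{main} holds for $r,s<1$. The remaining cases follow by continuity.
\end{proof}

\begin{thm}\label{low}
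Let $\kappa:=\max\{\ord\Om,\ord\Pi\}$. Then
$$C_n(\Om,\Pi)\ge2^{n-1}\frac{(\kappa+1)^2}{4\kappa}=2^{n-1}\left(1+\frac{(\kappa-1)^2}{4\kappa}\right),$$
where the right side is $\infty$ for $\kappa=\infty$.
\end{thm}

\begin{proof}
We may assume that $C:=C_n(\Om,\Pi)<\infty$. Then $1\le\kappa<\infty$ by Lemma \ref{order} and Proposition \ref{master}. Put
$$x:=\frac{\kappa-1}{2\kappa}\in[0,1/2),\qquad\delta:=\frac{2x}{n-1}\in[0,1).$$
Use \eqref{main} with $(s,r)=(1-\delta,1)$ if $\kappa=\ord\Om$, and with $(s,r)=(1,1-\delta)$ otherwise. In both cases $\sigma=2-\delta$ and $1-(1-\delta)^2=\delta\sigma$. Hence $Y:=C/\sigma^{n-1}$ satisfies
$$2\kappa x=(n-1)\delta\kappa\le Y-\frac1Y\le2(Y-1),$$
so $Y\ge1+\kappa x$. By the Bernoulli inequality,
$$\sigma^{n-1}=2^{n-1}\left(1-\frac{x}{n-1}\right)^{n-1}\ge2^{n-1}(1-x).$$
Thus $C\ge2^{n-1}(1-x)(1+\kappa x)=2^{n-1}(\kappa+1)^2/(4\kappa)$.
\end{proof}

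\begin{cor}\label{conv}
We always have $C_n(\Om,\Pi)\ge2^{n-1}$. Moreover, the following are equivalent:
\begin{enumerate}[$(a)$]
\item $C_n(\Om,\Pi)=2^{n-1}$ for some $n\ge2$,
\item $C_n(\Om,\Pi)=2^{n-1}$ for all $n\ge2$,
\item $\Om$ and $\Pi$ are convex.
\end{enumerate}
\end{cor}

\begin{proof}
The inequality and the implication $(a)\Rightarrow(c)$ follow from Theorem \ref{low} and Lemma \ref{order}. The implication $(c)\Rightarrow(b)$ is the main result of \cite{aw3}. The upper bound which it requires is also the case $\al=\be=1$ of Theorem \ref{angle} below.
\end{proof}

\begin{rem}
\begin{enumerate}[$(a)$]
\item Only $\om(z)=z$ was used. Hence, for simply connected $\Pi$, Theorem \ref{low} and Corollary \ref{conv} remain true if the supremum defining $C_n(\Om,\Pi)$ is taken over conformal maps of $\Om$ onto $\Pi$.
\item We do not claim that the quadratic dependence on $\kappa-1$ is optimal (P\ref{p1}).
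\item Some assumption on the source is necessary. The same definition gives $C_n(\CC\setminus\{0,1\},\DD)=0$, since all the functions involved are constant (P\ref{p2}).
\end{enumerate}
\end{rem}

\section{Functions with bounded argument}

For $t\ge0$ let $\cA_t$ be the set of zero-free $F\in\OO(\DD)$ such that $F(0)=1$ and $\arg F$ has values in a closed interval of length $t\pi$. Logarithms and powers of such functions are normalized by $\log F(0)=0$. Directly from the definition,
\begin{equation}\label{alg}
\cA_t=\{P^t:P\in\cA_1\},\qquad\cA_s\cdot\cA_t\subset\cA_{s+t},
\end{equation}
and $1/F,\ F\circ\om\in\cA_t$ whenever $F\in\cA_t$ and $\om\in\cB$. This way of keeping track of arguments is familiar from the theory of Kaplan classes \cite{ss}. Put
$$E_{x,y}(z):=\frac{1+xz}{1-yz},\quad x,y\in\TT,\qquad K:=E_{1,1}.$$
Each $E_{x,y}$ is either constant or maps $\DD$ onto a half-plane with $0$ on its boundary, so $E_{x,y}\in\cA_1$.

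Let $\cP:=\{q\in\OO(\DD):q(0)=1,\ \re q>0\}$. By the Herglotz theorem, $\cP$ consists of the averages of the functions $E_{y,y}$ with respect to probability measures on $\TT$. It is compact and convex, and the $E_{y,y}$ are its extreme points. A non-constant function in $\cA_1$ has values in a half-plane $\{w:\re(e^{i\delta}w)>0\}$ with $|\delta|<\pi/2$. Hence
\begin{equation}\label{param}
\cA_1=\{e^{-i\delta}(q\cos\delta+i\sin\delta):\ q\in\cP,\ |\delta|\le\pi/2\}.
\end{equation}

\begin{lem}\label{first}
The set $\cA_t$ is compact. Any $F\in\cA_t$ satisfies $|F'(0)|\le2t$, and $F'(0)=2t$ only for $F=K^t$.
\end{lem}

\begin{proof}
By \eqref{alg} it is enough to consider $t=1$. Compactness follows from \eqref{param}. In the notation used there, $F'(0)=e^{-i\delta}q'(0)\cos\delta$. It remains to recall that $|q'(0)|\le2$ and that $q'(0)=2$ only for $q=K$.
\end{proof}

We shall use the following standard fact. If $h_\tau\in\OO(\DD)$ depends continuously on $\tau\in\TT^2$, then the closed convex hull of $\{h_\tau\}$ is the set of integrals $\int h_\tau\,d\mu(\tau)$, where $\mu$ is a probability measure on $\TT^2$.

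\begin{lem}[Brannan, Clunie and Kirwan \cite{bck}]\label{bck}
Let $t\ge1$ and $F\in\cA_t$. Then there is a probability measure $\mu$ on $\TT^2$ such that
$$F=\int_{\TT^2}E_{x,y}^t\,d\mu(x,y).$$
\end{lem}

\begin{proof}
We recall their argument. The closed convex hull $X$ of the compact set $\cA_t$ is compact, and by the Milman theorem its extreme points lie in $\cA_t$. Let $P^t$ be one of them, with $P$ written as in \eqref{param}. If $P$ is constant, then $P=E_{1,-1}$, so assume that $|\delta|<\pi/2$.

Suppose that $q=\frac12(q_1+q_2)$ with distinct $q_1,q_2\in\cP$. Then $P=\frac12(P_1+P_2)$ with distinct $P_1,P_2\in\cA_1$. Hence $P^t$ is the midpoint of the distinct functions $P^{t-1}P_1$ and $P^{t-1}P_2$, which belong to $\cA_t$ by \eqref{alg}. This is impossible. Therefore $q=E_{y,y}$ for some $y\in\TT$, and then $P=E_{x,y}$ with $x=e^{-2i\delta}y$. By the Krein--Milman theorem, $X$ is the closed convex hull of the functions $E_{x,y}^t$.
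\end{proof}

We also need two consequences of classical properties of convex functions.

\begin{lem}\label{convex}
Let $\phi$ be a convex function.
\begin{enumerate}[$(a)$]
\item For any $y\in\TT$ the function $(1-yz)^2\phi'(z)$ belongs to $\cA_2$.
\item For any $\om\in\cB$ there is a probability measure $\nu$ on $\TT^2$ such that
$$(\phi\circ\om)'(z)=\int_{\TT^2}\frac{x}{(1-yz)^2}\,d\nu(x,y).$$
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ Since $1+z\phi''/\phi'\in\cP$, we have $\log\phi'(z)=-2\int_\TT\log(1-\zeta z)\,d\mu(\zeta)$ for some probability measure $\mu$. Thus
$$\arg\big((1-yz)^2\phi'(z)\big)=2\int_\TT\arg E_{-y,\zeta}(z)\,d\mu(\zeta).$$
For each $\zeta$ the oscillation of the integrand over $z\in\DD$ is at most $\pi$.

$(b)$ The Marx--Strohh\"acker theorem \cite{ma,st} states that $\re(\phi(z)/z)>1/2$ on $\DD$. By the Herglotz theorem, $\phi$ is an average of the functions $z/(1-\zeta z)$, $\zeta\in\TT$. Hence $\phi\circ\om$ is an average of the functions
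$$\frac{\om}{1-\zeta\om}=\ov\zeta\,\frac{q_\zeta-1}{2},\qquad q_\zeta:=\frac{1+\zeta\om}{1-\zeta\om}\in\cP.$$
Each of them is in turn an average of the functions $\ov\zeta yz/(1-yz)$, $y\in\TT$. So $\phi\circ\om$ lies in the closed convex hull of $\{xz/(1-yz):x,y\in\TT\}$. Represent it by an integral and differentiate.
\end{proof}

\section{Accessible domains}

For $\al\ge1$ let $\cC_\al$ consist of all $\Phi\in\OO(\DD)$ such that $\Phi(0)=0$ and
$$\Phi'=P\phi'\quad\text{for some }P\in\cA_{\al-1}\text{ and some convex function }\phi.$$
Convex functions form a compact set on which $|c_2|\le1$. So Lemma \ref{first} shows that $\cC_\al$ is compact and
\begin{equation}\label{a2}
|c_2(\Phi)|\le\al,\quad\Phi\in\cC_\al.
\end{equation}

Let $\Om$ be $\al$-accessible, with $\chi$ as in the definition. Any conformal map of $\DD$ onto $\Om$ equals $\chi\circ\wi\phi$, where $\wi\phi$ maps $\DD$ conformally onto a convex domain. By the chain rule,
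\begin{equation}\label{incl}
\cL(\Om)\subset\cC_\al,\quad\text{and hence}\quad\ord\Om\le\al.
\end{equation}

With $\Phi\in\cC_\al$ we associate the operator $D$ on $\OO(\DD)$ and the functions $W_y$ given by
$$DF:=\frac{F'}{\Phi'},\qquad W_y(z):=\frac{1}{(1-yz)^2\Phi'(z)},\quad y\in\TT.$$
The operator $D$ is differentiation in the variable $\xi=\Phi(z)$, so
\begin{equation}\label{D}
(F\circ\Phi^{-1})^{(k)}(0)=(D^kF)(0).
\end{equation}
Lemma \ref{convex}$(a)$ and \eqref{alg} give
\begin{equation}\label{W}
W_y\in\cA_{\al+1},\qquad W_y'(0)=2y-2c_2(\Phi).
\end{equation}
Since $E_{x,y}'(z)=(x+y)/(1-yz)^2$, we obtain for $t\ge1$
\begin{equation}\label{step}
D(E_{x,y}^t)=t(x+y)\,E_{x,y}^{t-1}W_y,\qquad E_{x,y}^{t-1}W_y\in\cA_{t+\al}.
\end{equation}
Together with Lemma \ref{bck}, this shows that $D$ maps $\cA_t$ into $2t$ times the closed absolutely convex hull of $\cA_{t+\al}$. We now iterate this inclusion.

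\begin{prop}\label{iter}
Let $\Phi\in\cC_\al$, $t>1$, $F\in\cA_t$ and $k\ge1$. Then
$$|(D^kF)(0)|\le M_k(t):=2^k\prod_{j=0}^{k-1}(t+j\al).$$
If equality holds, then $|F'(0)|=2t$.
\end{prop}

\begin{proof}
We prove both claims by induction on $k$, for all $t>1$ at once. For $k=1$ they follow from Lemma \ref{first}, because $(DF)(0)=F'(0)$.

Let $k\ge2$. Take $\mu$ from Lemma \ref{bck} and put $G_{x,y}:=E_{x,y}^{t-1}W_y\in\cA_{t+\al}$. By \eqref{step} and the inductive assumption,
$$|(D^kF)(0)|=\left|\int_{\TT^2}t(x+y)\,(D^{k-1}G_{x,y})(0)\,d\mu(x,y)\right|\le2t\,M_{k-1}(t+\al)=M_k(t).$$

Suppose that equality holds. Then $|(D^{k-1}G_{x,y})(0)|=M_{k-1}(t+\al)$ for $\mu$-almost all $(x,y)$. For these pairs the inductive assumption and \eqref{W} give
$$|(t-1)x+(t+1)y-2c_2(\Phi)|=|G_{x,y}'(0)|=2(t+\al).$$
In view of \eqref{a2} and $t>1$, this forces $|c_2(\Phi)|=\al$ and $x=y=-c_2(\Phi)/\al$. So $\mu$ is a point mass, $F=E_{y,y}^t$ and $|F'(0)|=2t$.
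\end{proof}

\begin{thm}\label{angle}
Let $\al,\be\in[1,2]$, let $\Om$ be $\al$-accessible and let $\Pi$ be $\be$-accessible. Then
$$C_n(\Om,\Pi)\le A_n(\al,\be).$$
For each $n\ge2$, equality holds if and only if $\ord\Om=\al$ and $\ord\Pi=\be$.
\end{thm}

\begin{proof}
\emph{The inequality.} Let $\Phi\in\cC_\al$, $\Psi\in\cC_\be$, $\om\in\cB$ and $g:=\Psi\circ\om$. Write $\Psi'=Q\psi'$, where $Q\in\cA_{\be-1}$ and $\psi$ is a convex function. Then $g'=(Q\circ\om)(\psi\circ\om)'$. By Lemma \ref{convex}$(b)$ and \eqref{W},
\begin{equation}\label{Dg}
Dg=\int_{\TT^2}x\,G_y\,d\nu(x,y),\qquad G_y:=(Q\circ\om)W_y\in\cA_{\al+\be},
\end{equation}
for some probability measure $\nu$. From \eqref{D} and Proposition \ref{iter} we get
\begin{equation}\label{est}
n!\,|c_n(g\circ\Phi^{-1})|\le\int_{\TT^2}|(D^{n-1}G_y)(0)|\,d\nu(x,y)\le M_{n-1}(\al+\be).
\end{equation}
Since $M_{n-1}(\al+\be)=n!\,A_n(\al,\be)$, the inequality follows from Lemma \ref{coef} and \eqref{incl}.

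\emph{Necessity.} Assume that $C_n(\Om,\Pi)=A_n(\al,\be)$. By compactness, equality holds throughout \eqref{est} for some $\Phi\in\ov{\cL(\Om)}\subset\cC_\al$, $\Psi\in\ov{\cL(\Pi)}\subset\cC_\be$ and $\om\in\cB$. Put $a:=c_2(\Phi)$ and $b:=c_2(\Psi)$. By Proposition \ref{iter}, for $\nu$-almost all $(x,y)$ we have
$$|(Q\circ\om)'(0)+2y-2a|=|G_y'(0)|=2(\al+\be).$$
Here $|(Q\circ\om)'(0)|\le2(\be-1)$ and $|a|\le\al$. Hence $|a|=\al$, and $y=y_0:=-a/\al$ almost everywhere.

Now \eqref{Dg} reads $Dg=\theta G_{y_0}$, where $\theta:=\int x\,d\nu$, and equality in \eqref{est} gives $|\theta|=1$. Since $\om'(0)=(Dg)(0)=\theta$, the Schwarz lemma yields $\om(z)=\theta z$. Therefore
$$2(\al+\be)=|(Dg)'(0)|=2|b\theta^2-a\theta|,$$
so $|b|\ge\be$. As $\Phi$ and $\Psi$ are limits of elements of $\cL(\Om)$ and $\cL(\Pi)$, we conclude that $\ord\Om\ge\al$ and $\ord\Pi\ge\be$. The reverse inequalities are in \eqref{incl}.

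\emph{Sufficiency.} Assume that $\ord\Om=\al$ and $\ord\Pi=\be$. The families $\cL(\Om)$ and $\cL(\Pi)$ are relatively compact and invariant under the rotations $h(z)\mapsto\ov\theta h(\theta z)$, $\theta\in\TT$. So their closures contain functions $\Phi$ and $\Psi$, respectively, with $c_2(\Phi)=-\al$ and $c_2(\Psi)=\be$. By \eqref{W} and Lemma \ref{first} we have $W_1=K^{\al+1}$, that is,
$$\Phi'(z)=\frac{(1-z)^{\al-1}}{(1+z)^{\al+1}}.$$
The same argument, applied to $-\Psi(-z)\in\cC_\be$, gives $\Psi'(z)=(1+z)^{\be-1}/(1-z)^{\be+1}$. Thus $D\Psi=K^{\al+\be}$, and \eqref{step} becomes $D(K^t)=2tK^{t+\al}$. Consequently,
$$n!\,c_n(\Psi\circ\Phi^{-1})=(D^n\Psi)(0)=M_{n-1}(\al+\be).$$
By Lemma \ref{coef} and Remark \ref{pol}, $C_n(\Om,\Pi)\ge A_n(\al,\be)$.
\end{proof}

\begin{rem}
\begin{enumerate}[$(a)$]
\item The function $(K^\al-1)/(2\al)\in\cL(H_\al)$ has second coefficient $\al$. Hence $C_n(H_\al,H_\be)=A_n(\al,\be)$ (cf. \cite{aw2}), and Theorem \ref{angle} is sharp for all $\al$, $\be$ and $n$.
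\item For $\al\in\{1,2\}$ the bound $A_n(\al,2)$ is valid for every simply connected target \cite{aw1,aw4}. Our argument does not reach targets which are not close-to-convex (P\ref{p3}).
\end{enumerate}
\end{rem}

The equality criterion also applies to bounded domains.

\begin{cor}\label{poly}
Let $\Om$ and $\Pi$ be the interiors of simple closed polygons. Assume that each of them has exactly one interior angle greater than $\pi$, equal to $\al\pi$ and $\be\pi$ respectively. Then $C_n(\Om,\Pi)=A_n(\al,\be)$.
\end{cor}

\begin{proof}
It suffices to show that $\Om$ is $\al$-accessible and that $\ord\Om\ge\al$. By the Schwarz--Christoffel formula, some $\Phi\in\cL(\Om)$ satisfies
$$\Phi'(z)=(1-z)^{\al-1}\prod_j(1-\zeta_jz)^{-(\al+1)w_j},$$
where $\zeta_j\in\TT\setminus\{1\}$, $w_j>0$ and $\sum_jw_j=1$. Hence $\Phi'=P\phi'$, where
$$P:=\prod_jE_{-1,\zeta_j}^{(\al-1)w_j}\in\cA_{\al-1},\qquad\phi'(z):=\prod_j(1-\zeta_jz)^{-2w_j},\quad\phi(0):=0.$$
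The function $\phi$ is convex, because $1+z\phi''/\phi'=\sum_jw_jE_{\zeta_j,\zeta_j}\in\cP$. The map $\Phi\circ\phi^{-1}$ shows that $\Phi(\DD)$ is $\al$-accessible, and so is its complex affine image $\Om$. Finally, the left side of \eqref{koebe}, written for $\Phi$, tends to $\al$ as $z\to1$ along the real axis.
\end{proof}

For instance, $A_n(\al,\al)=(2\al)^{n-1}$, so the punishing factor of any two L-shaped hexagons with right angles is $3^{n-1}$.

\section{List of problems}\label{problems}
\begin{enumerate}[(P1)]
\item\label{p1} Is there an absolute constant $c>0$ such that $C_n(\Om,\Pi)\ge2^{n-1}(1+c(\kappa-1))$, with $\kappa$ as in Theorem \ref{low}?
\item\label{p2} Which multiply connected hyperbolic domains $G$ satisfy $C_n(G,\DD)\ge2^{n-1}$?
\item\label{p3} Let $1<\al<2$ and let $\Om$ be $\al$-accessible. Is $C_n(\Om,\Pi)\le A_n(\al,2)$ for every simply connected $\Pi$?
\end{enumerate}

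\end{document}
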